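\documentclass[12pt, letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cyc}{\operatorname{cyc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Counting Solvable Number Fields of Bounded Root Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a number field of degree $k$. Leshin proved that $K$ has only finitely many solvable Galois extensions of derived length $n$ and root discriminant at most $N$. We remove the Galois hypothesis, asking only that the Galois closure be solvable of length at most $n$, and we find how the number of extensions grows with $N$. Its logarithm has order $(\log N)^2/\log\log N$ for $n=1$ and equals $N^{2k+o(1)}$ for $n=2$. For $n\geq 3$ its $(n-1)$-fold iterated logarithm is $N^{k+o(1)}$. The last formula also holds for the Galois extensions alone, uniformly in $n$.
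\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be a number field of degree $k$, and let $d_K$ be the absolute value of its discriminant. The root discriminant
\[
\rd(K):=d_K^{1/k}
\]
never decreases in a finite extension, and it is constant along the Hilbert class field tower. Golod and Shafarevich \cite{GS} showed that this tower can be infinite, so a bound on the root discriminant can leave room for infinitely many fields. Tamely ramified towers give further examples \cite{HM,HMR}. On the other hand, a sufficiently small bound leaves only finitely many fields; see the survey \cite{Odl}.

The Galois groups in these towers are solvable, but their derived lengths are unbounded. This cannot be avoided. Finiteness for abelian extensions of bounded root discriminant is discussed in \cite{Odl,FPS}, and Leshin \cite{Leshin} proved that for all $n$ and $N$, only finitely many solvable Galois extensions $L/K$ of derived length $n$ satisfy $\rd(L)\leq N$. As he points out, his argument gives no effective bound for their number. It also says nothing directly about a field $L$ that is not Galois over $K$, since the root discriminant of the Galois closure is not known in advance to be bounded.

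We address both points. Work inside a fixed algebraic closure $\overline{\Q}$. Put $\Omega_0=K$, and let $\Omega_{i+1}$ be the maximal abelian extension of $\Omega_i$. A finite extension of $K$ lies in $\Omega_n$ exactly when its Galois closure over $K$ is solvable of derived length at most $n$. Set
\begin{align*}
W_{n,N,K}&:=\{L: L/K \textrm{ finite},\ L\subseteq\Omega_n,\ \rd(L)\leq N\},\\
Y_{n,N,K}&:=\{L\in W_{n,N,K}: L/K \textrm{ Galois}\}.
\end{align*}
Leshin's theorem says that $Y_{n,N,K}$ is finite. We write $\exp_j$ and $\log_j$ for the $j$-fold iterates of $\exp$ and $\log$.

\begin{theorem}\label{main}
Let $K$ be a number field of degree $k$. The set $W_{n,N,K}$ is finite for all $n$ and $N$, and the following hold as $N\to\infty$.
\begin{itemize}
\item[\textup{(a)}] Let $k_0$ be the degree of the largest subfield of $K$ that is abelian over $\Q$. Then $W_{1,N,K}=Y_{1,N,K}$ and
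\[
\Big(\frac{k_0^2}{16}+o(1)\Big)\frac{(\log N)^2}{\log\log N}\leq \log|W_{1,N,K}|\leq \Big(\frac{k^2}{16}+o(1)\Big)\frac{(\log N)^2}{\log\log N}.
\]
\item[\textup{(b)}] We have
\[
\log|W_{2,N,K}|=N^{2k+o(1)}.
\]
Moreover, $\log|Y_{2,N,K}|\geq N^{k-o(1)}$ and $\log|Y_{2,N,\Q}|\geq N^{5/3-o(1)}$.
\item[\textup{(c)}] For each $n\geq 3$,
\[
\log_{n-1}|W_{n,N,K}|=N^{k+o(1)}\qquad\textrm{and}\qquad \log_{n-1}|Y_{n,N,K}|=N^{k+o(1)}.
\]
In the second formula the $o(1)$ is uniform in $n$.
\end{itemize}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The upper bounds are effective. The estimates are unchanged if the derived length is required to be exactly $n$, as in \cite{Leshin}, because the fields of smaller length are negligible in number.
\item The uniformity in (c) means that for $N\geq N_0(K,\epsilon)$ and \emph{every} $n\geq3$,
\[
\exp_{n-1}(N^{k-\epsilon})\leq |Y_{n,N,K}|\leq \exp_{n-1}(N^{k+\epsilon}).
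\]
So the theorem also gives the growth in $n$ for a fixed large $N$.
\item The bounds fail to match in two places. Part (a) is an asymptotic formula when $K/\Q$ is abelian, but otherwise gives only the order of magnitude. In (b) the exponent is determined for $W_{2,N,K}$ but not for $Y_{2,N,K}$. We return to this in Section \ref{further}.
\end{itemize}
\end{remark}

For the upper bounds we take Galois closures one layer at a time. Each step may square the root discriminant, but we show that this loss has almost no effect on the degree of the bottom, abelian layer, and that degree governs the count. The lower bounds come from a tame $2$-tower over a large ray class field. The growth estimate for this tower is a form of the weighted deficiency inequality of Ershov and Jaikin-Zapirain \cite{Ershov,EJ}. Part (a) adapts the method of Goldfeld, Lubotzky and Pyber for counting congruence subgroups \cite{GLP}; see also \cite{MT} for the number of subgroups of $(\Z/m\Z)^*$.

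Implied constants may depend on $K$ throughout.

\section{Discriminants and Galois Closures}\label{sec2}

Let $L/F$ be an extension of number fields. For a prime $\p$ of $F$, with absolute norm $\Nm\p$, put $a_\p(L/F)=v_\p(d_{L/F})/[L:F]$. Then
\begin{equation}\label{rd}
\rd(L)=\rd(F)\prod_\p \Nm\p^{\,a_\p(L/F)/[F:\Q]}.
\end{equation}
Let $G$ be the group of a finite Galois extension of $F$ containing $L$. Let $G^u$ be its upper ramification groups at a prime above $\p$, with $G^u$ equal to the inertia group for $-1<u\leq0$. Write $\fix_L(g)$ for the proportion of the $F$-embeddings of $L$ that are fixed by $g\in G$. The discriminant $d_{L/F}$ is the Artin conductor of the permutation representation on these embeddings \cite[Chapter VI]{Serre}, so
\begin{equation}\label{artin}
a_\p(L/F)=\int_{-1}^{\infty}\frac{1}{|G^u|}\sum_{g\in G^u}\big(1-\fix_L(g)\big)\,du.
\end{equation}
In particular $a_\p(L/F)<1$ if $\p$ is tamely ramified.

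We first record crude bounds for abelian extensions, which are uniform in the base field. We write $\Cl_F^{\ff\infty}$ for the ray class group modulo an ideal $\ff$ and all the real places.

\begin{lemma}\label{crude}
Let $F$ be a number field of degree $f$ and let $R\geq2$. Consider the abelian extensions $L/F$ with $\rd(L)\leq R$.
\begin{itemize}
\item[\textup{(a)}] There are at most $R^{5f}$ possibilities for the finite part $\ff$ of the conductor of $L/F$, and each satisfies $\Nm\ff\leq R^{2f}$ and $|\Cl_F^{\ff\infty}|\leq R^{5f}$.
\item[\textup{(b)}] Altogether these fields $L$ have at most $\exp(60f^2(\log R)^2)$ subfields, each of degree at most $R^{6f}$ over $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\p\mid\ff$, the characters of $\Gal(L/F)$ whose conductor exponent at $\p$ is less than $v_\p(\ff)$ form a proper subgroup. The conductor-discriminant formula gives $a_\p(L/F)\geq v_\p(\ff)/2$, so $\Nm\ff\leq R^{2f}$ by \eqref{rd}. The number of integral ideals of norm at most $X$ is at most $X^2\zeta_F(2)\leq 2^fX^2$. This bounds the number of conductors. Together with Minkowski's bound, it also gives $h_F\leq 2^fd_F\leq(2R)^f$. Hence $|\Cl_F^{\ff\infty}|\leq 2^fh_F\Nm\ff\leq R^{5f}$.

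Each of the corresponding ray class fields has degree $D\leq fR^{5f}\leq R^{6f}$ over $\Q$. The subfields of a field of degree $D$ correspond to the subgroups of a Galois group that contain a given subgroup $H$ of index $D$. Each of these is generated by $H$ and at most $\log D/\log 2$ of its cosets, so there are at most $\exp((\log D)^2/\log 2)$ of them. Multiplying by $R^{5f}$ gives (b).
\end{proof}

The next lemma allows us to do without the Galois hypothesis. For a finite extension $L/K$ and $g\in\Gal(\overline\Q/K)$, let $\cyc_L(g)$ be the number of cycles of $g$ on the $K$-embeddings of $L$, divided by $[L:K]$. Equivalently, it is the average over the embeddings of the reciprocal of the cycle length. Note that $\fix_L(g)\leq\cyc_L(g)$.

\begin{lemma}\label{closure}
Let $L\subseteq\Omega_{i+1}$ be a finite extension of $K$. Let $L'$ be the Galois closure of $L$ over $F=L\cap\Omega_i$, and put $L^-=L'\cap\Omega_i$. Then $L'/L^-$ is abelian and $\rd(L')\leq\rd(L)^2$. Moreover, for every $g\in\Gal(\overline\Q/K)$ and every positive integer $c$,
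\begin{equation}\label{cyc}
\cyc_L(g)\leq \frac1c+(c\cdot c!)^2\cyc_{L^-}(g).
\end{equation}
\end{lemma}

\begin{proof}
Put $G=\Gal(L'/F)$, $H=\Gal(L'/L)$ and $A=\Gal(L'/L^-)$. Since $L'\subseteq\Omega_{i+1}$, the normal subgroup $A\cong\Gal(L'\Omega_i/\Omega_i)$ is abelian. Since $L\cap L^-=F$, it is transitive on $G/H$. The action of $G$ on $G/H$ is faithful, so $A$ acts regularly. We may thus identify $G/H$ with $A$, with $H$ acting faithfully by conjugation.

An element of $G$ that has a fixed point on $G/H$ is conjugate to some $h\in H$, and the proportion of points it fixes is
\[
\frac1{[A:C_A(h)]}=\frac1{|[A,h]|}.
\]
This is at most $1/2$ if $h\neq1$. By \eqref{artin}, $a_\p(L'/F)\leq2a_\p(L/F)$ for every $\p$, and \eqref{rd} gives $\rd(L')\leq\rd(L)^2$.

If $|[A,h]|=b$, then $h^{b!}$ acts trivially on both $[A,h]$ and $A/[A,h]$, so $h^{b\cdot b!}=1$. Thus an element of $G$ that fixes a proportion at least $1/c$ of $G/H$ has order at most $c\cdot c!$. A cyclic group has at most $(c\cdot c!)^2$ elements of such orders. By Burnside's lemma, every $\gamma\in G$ therefore satisfies
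\begin{equation}\label{fibre}
\frac{\#\{\textrm{cycles of $\gamma$ on } G/H\}}{|G/H|}\leq\frac1c+\frac{(c\cdot c!)^2}{|\langle\gamma\rangle|}
\leq\frac1c+(c\cdot c!)^2\,\frac{\#\{\textrm{cycles of $\gamma$ on } G/A\}}{|G/A|}.
\end{equation}

Now let $\sigma$ be a $K$-embedding of $F$, extended to an automorphism of $\overline\Q$, and let $s$ be the length of its cycle under $g$. Then $\sigma^{-1}g^s\sigma$ restricts to an element $\gamma\in G$. The embeddings of $L$ and of $L^-$ above $\sigma$ are identified with $G/H$ and $G/A$, and their cycle lengths under $g$ are $s$ times those under $\gamma$. Dividing \eqref{fibre} by $s$ and averaging over $\sigma$ gives \eqref{cyc}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The sets in question increase with $N$, so we may assume throughout that $N$ is large. The proof has four steps.

\vspace{10pt}\noindent\textbf{Step I:}\enspace Finiteness, and the upper bounds in (b) and (c).
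\medskip

Given $L\in W_{n,N,K}$, put $L_n=L$, and define $L_i=(L_{i+1})^-\subseteq\Omega_i$ for $i=n-1,\dots,1$ by Lemma \ref{closure}. Put $L_0=K$. The $L_i$ need not be subfields of $L$. However, for $0\leq i<n$,
\begin{equation}\label{chain}
L_{i+1}\textrm{ lies in an abelian extension of $L_i$ of root discriminant at most $R$},
\end{equation}
where $R=N^{2^n}$. If $L/K$ is Galois, then $L_i=L\cap\Omega_i$, and \eqref{chain} holds with $R=N$. The main point is that the degree of $L_1$ is always controlled by $N$ rather than by $R$.

\begin{lemma}\label{bottom}
Let $\epsilon>0$. If $N\geq N_0(K,n,\epsilon)$, then $[L_1:\Q]\leq N^{k+\epsilon}$ for all $L\in W_{n,N,K}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Since $L_1/K$ is Galois, $\cyc_{L_1}(g)$ is the reciprocal of the order of $g|_{L_1}$. Applying \eqref{cyc} $n-1$ times, with suitable values of $c$, we find an integer $B=B(n,\delta)$ such that
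\begin{equation}\label{large}
\fix_L(g)\leq\delta/2\quad\textrm{whenever $g|_{L_1}$ has order greater than $B$}.
\end{equation}

Let $\p$ be a prime of $K$. Let $I^u$ be the upper ramification groups of $\Gal(L_1/K)$ at $\p$, and put $e_\p=|I^0|$. For each integer $j\geq0$, the local reciprocity map takes the $j$th unit group of $K_\p$ onto $I^j$. Hence $|I^j|\geq e_\p/\Nm\p^{\,j}$, and $I^0$ is generated by $k+1$ elements. In particular $I^0$ has at most $(B!)^{k+1}$ elements of order at most $B$. Put $C=2(B!)^{k+1}/\delta$.

Apply \eqref{artin} to $L/K$, using a Galois extension that contains $L$ and $L_1$. Suppose that $\Nm\p^{\,j}\leq e_\p/C$ and $j-1<u\leq j$. Then $G^u$ maps onto $I^u$, which has order at least $C$. So \eqref{large} applies to all but a proportion $\delta/2$ of $G^u$, and the integrand in \eqref{artin} is at least $1-\delta$. Counting these values of $j$ gives
\[
a_\p(L/K)\geq(1-\delta)\frac{\log(e_\p/C)}{\log\Nm\p}.
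\]
The inertia groups generate a subgroup of $\Gal(L_1/K)$ whose index is at most the narrow class number of $K$. If $t$ primes ramify in $L_1/K$, then \eqref{rd} now yields
\[
[L_1:K]\ll\prod_\p e_\p\leq C^t\prod_\p\Nm\p^{\,a_\p(L/K)/(1-\delta)}\leq C^tN^{k/(1-\delta)}.
\]
By Lemma \ref{crude}(a), the product of the norms of these $t$ primes is at most $R^{2k}$. At most $k$ primes have any given norm, so $t\ll_n\log N/\log\log N$ and $C^t=N^{o(1)}$. Taking $\delta$ small proves the lemma.
\end{proof}

Define $f_0=k$, $f_1=N^{k+\epsilon}$, and $f_{i+1}=R^{6f_i}$ for $i\geq1$. By \eqref{chain} and Lemmas \ref{crude} and \ref{bottom}, we have $[L_i:\Q]\leq f_i$. Choosing $L_1,\dots,L_n$ in turn, we obtain
\begin{equation}\label{count}
\log|W_{n,N,K}|\leq60(\log R)^2\sum_{i=0}^{n-1}f_i^2\leq180(\log R)^2f_{n-1}^2 .
\end{equation}
This proves finiteness for every $n$, and for $n=2$ it gives the upper bound in (b).

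Let $n\geq3$ and put $\rho=24\log R$. For large $N$ we have $\rho\leq f_1$, so for $i\geq 1$,
\[
\rho f_{i+1}\leq f_{i+1}^4=\exp(\rho f_i).
\]
The right side of \eqref{count} is therefore at most
\[
f_{n-1}^4=\exp(\rho f_{n-2})\leq\exp_{n-2}(\rho f_1)\leq\exp_{n-2}(N^{k+2\epsilon}).
\]
This is the upper bound for $W_{n,N,K}$ in (c).

For $L\in Y_{n,N,K}$ we may take $R=N$. We also have $L_1\in W_{1,N,K}$, so only the case $n=1$ of Lemma \ref{bottom} is needed. The same computation then bounds $|Y_{n,N,K}|$ for all $N$ beyond a threshold that does not depend on $n$.

\vspace{10pt}\noindent\textbf{Step II:}\enspace The lower bounds in (b) and (c), for general $K$.
\medskip

We first need an abelian extension of $K$ that is about as large as Lemma \ref{bottom} permits. To keep the units of $K$ from cutting down the ray class group, we use a modulus whose group of residues has small exponent, in the spirit of \cite{EPS}.

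\begin{lemma}\label{ray}
Fix a finite set $T$ of primes of $K$. As $X\to\infty$, there is an abelian extension $E/K$ in which the primes of $T$ split completely, with $\rd(E)\leq X$ and $[E:K]\geq X^{k-o(1)}$.
\end{lemma}

\begin{proof}
Let $m$ be the product of the rational primes $p\leq x$ that split completely in $K$ and lie below no prime of $T$. By Chebotarev's theorem, $\log m\asymp x$. Take $x$ to be the largest integer for which $m\rd(K)\leq X$. Then $x\asymp\log X$ and $m=X^{1-o(1)}$.

Let $\lambda$ be the least common multiple of the numbers $p-1$ with $p\mid m$. We claim that $\log\lambda=o(x)$. Write $\log\lambda=\sum_{q\mid\lambda}\Lambda(q)$, where $\Lambda$ is von Mangoldt's function, and fix $\delta>0$. The terms with $q\leq\delta x$ contribute $O(\delta x)$, and the higher prime powers contribute $O(\sqrt x\log x)$. Every remaining $q$ is a prime at most $x$ such that $aq+1$ is prime for some $a<1/\delta$. By the upper bound sieve \cite[Chapter 6]{IK}, there are $O_\delta(x/(\log x)^2)$ of these. The claim follows, so $\lambda=X^{o(1)}$.

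The group $(O_K/m)^*$ has order $\varphi(m)^k=X^{k-o(1)}$ and exponent $\lambda$. Since $O_K^*$ is generated by $k$ elements, the ray class group modulo $m$ has order at least $\varphi(m)^k/\lambda^k$. Its exponent divides $h_K\lambda$. Let $E$ be the class field belonging to its quotient by the classes of the primes in $T$. Then
\[
[E:K]\geq\frac{\varphi(m)^k}{\lambda^k(h_K\lambda)^{|T|}}=X^{k-o(1)}.
\]
The extension is tame, so \eqref{rd} gives $\rd(E)\leq m\rd(K)\leq X$.
\end{proof}

Next we show that the Frattini series of a Golod--Shafarevich group grows like a tower of exponentials. For a pro-$2$ group $G$, put $\Phi_0=G$ and let $\Phi_{i+1}$ be the Frattini subgroup of $\Phi_i$. Let $I$ be the augmentation ideal of $\F_2[[G]]$, and let $D_j=G\cap(1+I^j)$ be the Zassenhaus filtration. The sections
\[
V_{i,j}=(\Phi_i\cap D_j)\Phi_{i+1}\big/(\Phi_i\cap D_{j+1})\Phi_{i+1}\qquad(i\geq0,\ j\geq1)
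\]
are vector spaces over $\F_2$ on which $G$ acts trivially.

\begin{lemma}\label{tower}
Let $G$ be a pro-$2$ group with finite generator rank $d$ and relation rank $r$, and suppose that $\Delta=d/4-r/16-1\geq4$. Then for every $i\geq0$ there is a $j$ with $\dim V_{i,j}\geq4\exp_i(\Delta/4)$.
\end{lemma}

\begin{proof}
Fix $i$, and put $t=1/4$ and $c_j=\dim V_{i,j}$. Write $B=\F_2[G/\Phi_i]=\F_2[[G]]/J$ and $b_j=\dim B/I^{j+1}B$, with $b_j=0$ for $j<0$. Then $P_i=(1-t)\sum_jb_jt^j$ is the Hilbert polynomial of $B$, evaluated at $t$.

A minimal presentation of $G$ gives an exact sequence $\F_2[[G]]^r\to\F_2[[G]]^d\to I\to0$ of left modules, in which the matrix of the first map has entries in $I$. Tensoring with $B$ gives
\[
B^r\to B^d\to M\to0,\qquad M=I/JI.
\]
Hence $\dim M/I^jM\geq db_{j-1}-rb_{j-2}$. There is also an exact sequence
\[
0\to\Phi_i/\Phi_{i+1}\to M\to IB\to0,
\]
in which $u\in\Phi_i$ maps to $u-1$. The image of $\Phi_i\cap D_{j+1}$ lies in $I^jM$, and $I^jM$ maps onto $I^{j+1}B$. Therefore
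\[
c_1+\dots+c_j\geq\dim M/I^jM-(b_j-1)\geq db_{j-1}-rb_{j-2}-b_j\qquad(j\geq0).
\]
Multiplying by $(1-t)t^j$ and summing over $j$, we get
\begin{equation}\label{weighted}
\sum_{j\geq1}c_jt^j\geq(dt-rt^2-1)P_i=\Delta P_i .
\end{equation}

Jennings' theorem \cite[Chapter 12]{DDMS} says that the group algebra of a finite $2$-group over $\F_2$ has Hilbert polynomial $\prod_j(1+t^j)^{m_j}$, where $m_j$ is the dimension of the $j$th factor of the Zassenhaus filtration. The values of $m_j$ for $G/\Phi_{i+1}$ and $G/\Phi_i$ differ by $c_j$. Since $1+y\geq2^y$ for $0\leq y\leq1$, inequality \eqref{weighted} gives
\[
P_{i+1}=P_i\prod_j(1+t^j)^{c_j}\geq2^{\Delta P_i}.
\]
So $z_i=\Delta P_i/4$ satisfies $z_0=\Delta/4$ and $z_{i+1}\geq2^{4z_i}\geq\exp(z_i)$. Finally, $\sum_{j\geq1}t^j<1$, so \eqref{weighted} shows that some $c_j$ is at least $4z_i$.
\end{proof}

Fix a set $T$ of $2k+40$ primes of $K$ of odd norm. Take $E$ from Lemma \ref{ray} with $X=N/\prod_{\p\in T}\Nm\p^{1/k}$, and put $\kappa=[E:K]\geq N^{k-o(1)}$. Let $S$ be the set of primes of $E$ above $T$, let $\tilde E$ be the maximal pro-$2$ extension of $E$ unramified at all places outside $S$, and put $G=\Gal(\tilde E/E)$. The field $\tilde E$ is Galois over $K$. It is tame over $E$, so by \eqref{rd} all of its subfields of finite degree have root discriminant at most $N$.

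The bounds of Shafarevich for the generator and relation ranks of $G$ \cite[Chapter 11]{Koch} give
\[
d\geq|S|-[E:\Q]=(k+40)\kappa,\qquad r\leq d+[E:\Q]\leq2d.
\]
Thus $\Delta\geq d/8-1\geq4\kappa$.

Let $n\geq2$. By Lemma \ref{tower}, some $V=V_{n-2,j}$ has dimension $v\geq4\exp_{n-2}(\kappa)\geq 4\kappa$. The subgroups defining $V$ are characteristic in $G$, so $\Gal(\tilde E/K)$ acts on $V$, and the action factors through the group $\Gal(E/K)$ of order $\kappa$. The cyclic submodules cover $V$, and each has at most $2^\kappa$ elements. The number of submodules is therefore at least
\[
2^{v-\kappa}\geq2^{3v/4}\geq\exp_{n-1}(\kappa).
\]
Distinct submodules give distinct normal subgroups of $\Gal(\tilde E/K)$ containing $\Phi_{n-1}$. Since $\Gal(\tilde E/K)/\Phi_{n-1}$ is finite of derived length at most $n$, we conclude that
\[
|Y_{n,N,K}|\geq\exp_{n-1}(\kappa)\qquad(n\geq2).
\]
The number $\kappa$ does not depend on $n$. This completes the proof of (c), and gives the lower bound for $Y_{2,N,K}$ in (b).

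For $W_{2,N,K}$ there is no need for invariance under $\Gal(E/K)$. Every subspace of $G/\Phi_1\cong\F_2^d$ defines a member of $W_{2,N,K}$, and there are at least $2^{\lfloor d^2/4\rfloor}$ subspaces. Hence $\log|W_{2,N,K}|\geq N^{2k-o(1)}$.

\vspace{10pt}\noindent\textbf{Step III:}\enspace The lower bound for $Y_{2,N,\Q}$.
\medskip

Fouvry \cite{Fouvry} proved that $\gg x/\log x$ primes $p\leq x$ are such that $p-1$ has a prime factor greater than $x^{2/3}$. For fixed $0<\eta<1/3$ and large $x$, the upper bound sieve shows that the number for which this factor exceeds $x^{1-\eta}$ is
\[
\ll\sum_{a\leq x^\eta}\frac{x}{\varphi(a)(\log x)^2}\ll\frac{\eta x}{\log x},
\]
with absolute implied constants. Fix a sufficiently small $\eta$, and take $x=(\log N)^{2/\eta}$. By the pigeonhole principle, some prime $\ell$ with $x^{2/3}<\ell\leq x^{1-\eta}$ divides $p-1$ for at least $x^{\eta/2}=\log N$ primes $p\leq x$. Choose $s$ of these primes so that their product $m$ satisfies $N/x^3\leq m\leq N/x^2$.

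Put $E=\Q(\zeta_m)$ and $\Gamma=\Gal(E/\Q)$. Since $\ell^2>x$, we have $\Gamma=P\times Q$ with $P\cong(\Z/\ell\Z)^s$ and $\ell\nmid|Q|$. The ray class field of $E$ modulo $\ell^2$ has root discriminant at most $m\ell^2\leq N$. So every $\Gamma$-stable subgroup of the ray class group defines a member of $Y_{2,N,\Q}$.

As $m$ is squarefree, $\zeta_m$ generates a normal integral basis, and
\[
(1+\ell O_E)/(1+\ell^2O_E)\cong O_E/\ell O_E\cong\F_\ell[\Gamma].
\]
Complex conjugation lies in $Q$. Its $(-1)$-eigenspace in this module is $\F_\ell[P]\otimes\mathcal R$, where $\mathcal R=\F_\ell[Q]^-$ is a ring of order $\ell^{|Q|/2}$. This eigenspace injects into the ray class group. Indeed, if a unit $u$ represents an element $y$ of it, then $y^2$ is represented by the root of unity $u/\bar u$. The order of $u/\bar u$ divides $2m$, which is prime to $\ell$, so $y=1$.

The augmentation filtration of $\F_\ell[P]$ has at most $s\ell$ nonzero factors, so one of them has dimension $w\geq\ell^{s-1}/s$. The ray class group therefore has a subquotient $\mathcal R^w$ on which $P$ acts trivially. Taking graphs of $\mathcal R$-linear maps, we find at least $|\mathcal R|^{\lfloor w^2/4\rfloor}$ stable subgroups. Since $\ell^s\geq m^{2/3}$ and $\ell,s\leq x=N^{o(1)}$,
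\[
\log|Y_{2,N,\Q}|\gg|Q|w^2\geq\frac{\varphi(m)\ell^{s-2}}{s^2}\geq N^{5/3-o(1)}.
\]
This completes the proof of (b).

\vspace{10pt}\noindent\textbf{Step IV:}\enspace The abelian case.
\medskip

We begin with the lower bound. Choose $c$ so that the largest abelian subfield of $K$ lies in $\Q(\zeta_c)$, and put $x=(\log N)^2$. Let $A$ be a large constant and $y=\sqrt x/(\log x)^A$. The Bombieri--Vinogradov theorem \cite[Chapter 17]{IK} shows that the number of primes $p\leq x$ with $p\equiv1\pmod{c\ell}$, summed over the primes $\ell\in[y,2y]$, is $\gg x/(\log x)^2$. So for one such $\ell$ there are at least $\sqrt x$ primes $p$. Select
\[
s=\Big\lfloor\frac{\log(N/\rd(K))}{\log x}\Big\rfloor\sim\frac{\log N}{2\log\log N}
\]
of them, and let $\mathfrak m$ be the product of the primes of $K$ above them. The ray class field modulo $\mathfrak m$ is tame over $K$, so its root discriminant is at most $x^s\rd(K)\leq N$. At least $k_0s$ primes divide $\mathfrak m$, and their norms are $1$ modulo $\ell$. Hence the ray class group has $\ell$-rank at least $k_0s-k$, and
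\[
\log|W_{1,N,K}|\geq\Big\lfloor\frac{(k_0s-k)^2}{4}\Big\rfloor\log\ell=\Big(\frac{k_0^2}{16}+o(1)\Big)\frac{(\log N)^2}{\log\log N}.
\]

For the upper bound we need to count the subgroups of a finite abelian group $B$. For a prime power $q=\ell^j$, put $r_q=\dim_{\F_\ell}\ell^{j-1}B/\ell^jB$, so that $\sum_q\Lambda(q)r_q=\log|B|$. By Birkhoff's formula \cite{Butler}, the number of subgroups whose corresponding invariants are $\mu_q$ is
\[
\prod_{q=\ell^j}\ell^{\,\mu_{\ell q}(r_q-\mu_q)}\binom{r_q-\mu_{\ell q}}{\mu_q-\mu_{\ell q}}_{\!\ell}.
\]
The Gaussian binomial coefficient $\binom ab_\ell$ is at most $4\ell^{b(a-b)}$, so the factor at $q$ is at most $4\ell^{\mu_q(r_q-\mu_q)}\leq4\ell^{r_q^2/4}$. Summing over the $\mu_q$ and using $4(r+1)\leq8^r$ for $r\geq1$, we get
\begin{equation}\label{sub}
\log\#\{\textrm{subgroups of }B\}\leq\frac14\sum_q\Lambda(q)r_q^2+3\log|B|.
\end{equation}

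Fix a small $\epsilon>0$. Given $L\in W_{1,N,K}$, call a prime $\p$ \emph{heavy} if its ramification index in $L/K$ exceeds $1/\epsilon$. For such a prime $a_\p(L/K)\geq1-\epsilon$, so \eqref{rd} gives
\[
\sum_{\p\textrm{ heavy}}\log\Nm\p\leq Z:=\frac{k\log N}{1-\epsilon}.
\]
By Lemma \ref{crude}(a), there are $N^{O(1)}$ choices for the conductor $\ff$ and the set of heavy primes, and $\ff$ has $O(Z/\log Z)$ prime factors. Fix these data, and let $\p_1,\dots,\p_t$ be the heavy primes. Put $n_i=\Nm\p_i-1$ and $e=\lfloor1/\epsilon\rfloor!$.

Let $B$ be the quotient of $\Cl_K^{\ff\infty}$ by the $e$th powers of the inertia groups at the primes that are not heavy. Then $\log|B|\ll Z$, and each $L$ with the given data corresponds to a subgroup of $B$. The group $B$ is generated by its inertia groups and $O(1)$ further elements. The inertia group at $\p\mid p$ is the product of a cyclic group of order dividing $\Nm\p-1$ and a $p$-group with at most $k+1$ generators. It follows that
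\[
r_q\leq\#\{i:q\mid n_i\}+O(1)\quad\textrm{if }q\nmid e,\qquad\quad r_q\ll Z/\log Z\quad\textrm{if }q\mid e.
\]
If $r\leq s+C$ with $r,s,C\geq0$, then $r^2\leq s^2+2Cr$. Hence
\begin{equation}\label{gcd}
\sum_q\Lambda(q)r_q^2\leq\sum_{i,j}\log\gcd(n_i,n_j)+O_\epsilon\Big(\frac{Z^2}{(\log Z)^2}\Big).
\end{equation}

We estimate the double sum as in \cite{GLP}. Let $\tau$ be the divisor function. For fixed $i$, the $t$ integers $n_j/\gcd(n_i,n_j)$ take each value at most $k\tau(n_i)$ times, so their product is at least $t!/(k\tau(n_i))^t$. Thus
\[
\sum_j\log\gcd(n_i,n_j)\leq Z-t\log t+t\log\tau(n_i)+O(t).
\]
Sum over $i$ and use $\log\tau(n_i)\leq\epsilon\log n_i+O_\epsilon(1)$ to obtain
\[
\sum_{i,j}\log\gcd(n_i,n_j)\leq t\big((1+\epsilon)Z-t\log t\big)+O_\epsilon(t^2).
\]
Here $t\ll Z/\log Z$. If $t\leq Z/(\log Z)^2$, the right side is $o(Z^2/\log Z)$. Otherwise $\log t\sim\log Z$, and maximizing a quadratic in $t$ bounds it by $((1+\epsilon)^2+o(1))Z^2/(4\log Z)$. Combining this with \eqref{sub} and \eqref{gcd} gives
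\[
\log|W_{1,N,K}|\leq\Big(\frac{(1+\epsilon)^2}{(1-\epsilon)^2}\cdot\frac{k^2}{16}+o(1)\Big)\frac{(\log N)^2}{\log\log N}.
\]
Letting $\epsilon\to0$ proves (a), and with it Theorem \ref{main}. \qed

\medskip

Fields generated by radicals are usually not Galois, so the following consequence needs the finiteness of $W_{n,N,K}$ rather than that of $Y_{n,N,K}$.

\begin{corollary}
Fix $K$, $n$ and $N$. Only finitely many number fields of root discriminant at most $N$ are generated over $K$ by numbers that can be expressed by radicals, of arbitrary orders, nested to depth at most $n$.
\end{corollary}

\begin{proof}
The field $\Omega_1$ contains $K$ and all roots of unity. By Kummer theory, every root of an element of $\Omega_i$ lies in $\Omega_{i+1}$ when $i\geq1$. So the fields in question belong to $W_{n+1,N,K}$.
\end{proof}

\section{Further Questions}\label{further}

Theorem \ref{main} leaves open the growth of $Y_{2,N,K}$. Over $\Q$ it gives
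\[
N^{5/3-o(1)}\leq\log|Y_{2,N,\Q}|\leq N^{2+o(1)}.
\]
The exponent $5/3=1+2/3$ comes from Fouvry's theorem. The Elliott--Halberstam conjecture would allow us to take $\ell>x^\theta$ in Step III for any fixed $\theta<1$, which raises the exponent to $1+\theta$. Under that conjecture, then, $\log|Y_{2,N,\Q}|=N^{2+o(1)}$. One can ask whether the exponent is $2k$ for every $K$.

The gap in part (a) also comes from the distribution of primes. Step IV would give the constant $k^2/16$ for every $K$ if one could find a prime $\ell=x^{1/2-o(1)}$ and $\sqrt x$ primes $p\leq x$ that split completely in $K(\zeta_\ell)$. The Generalized Riemann Hypothesis supplies these.

Finally, our upper bound for $W_{n,N,K}$ is not uniform in $n$, because Lemma \ref{closure} is applied once for each layer. It would be interesting to know whether $|W_{n,N,K}|\leq\exp_{n-1}(N^{k+\epsilon})$ holds for all $n\geq3$ as soon as $N\geq N_0(K,\epsilon)$, as it does for the Galois extensions.

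\end{document}
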